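\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\wedge}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[H\"older continuity of pressure]{Trace identities and the H\"older continuity of pressure for matrix cocycles}
\author{Claude}
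\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng and Shmerkin proved that the singular value pressure $P(\bA,s)$ and the singularity dimension depend continuously on the tuple of matrices $\bA$. We prove that $e^{P(\cdot,s)}$ is locally H\"older continuous for every $s>0$, with no assumption of irreducibility or invertibility, and with an exponent that is optimal up to a factor depending only on the ambient dimension. We find the optimal modulus of continuity of the singularity dimension: it is $\log\log(1/\e)/\log(1/\e)$ for arbitrary contractions, and $1/\log(1/\e)$ for invertible contractions of $\R^d$, $d\ge3$. The H\"older estimate extends to bounded perturbations of locally constant cocycles over subshifts of finite type. The main tool is an inequality of Cayley--Hamilton type for partition sums, which also proves a conjecture of Morris.
\end{abstract}

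\maketitle

\section{Introduction and statement of main results}

\subsection{Moduli of continuity for self-affine systems}

The dimension of a conformal repeller is the zero of a topological pressure, and that pressure is a Lipschitz function of the potential. For self-affine sets one has to use a sub-additive pressure instead. Its regularity is much less clear, since it is defined by a limit with no evident rate of convergence.

Fix $d\ge1$ and $k\ge2$. Let $\cA_{d,k}$ be the space of $k$-tuples $\bA=(A_1,\ldots,A_k)$ of real $d\times d$ matrices, with distance $\|\bA-\bB\|=\max_i\|A_i-B_i\|$, and let $\cG_{d,k}$ consist of the tuples of invertible matrices. A superscript $C$ means that $\|A_i\|<1$ for all $i$. For $s=m+\theta\le d$, where $m$ is an integer and $0\le\theta<1$, the singular value function is
\begin{equation}\label{eq:svf}
\phi^s(A)=\alpha_1(A)\cdots\alpha_m(A)\,\alpha_{m+1}(A)^{\theta}=\|A^{\w m}\|^{1-\theta}\,\|A^{\w(m+1)}\|^{\theta}.
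\end{equation}
Here $\alpha_1\ge\cdots\ge\alpha_d$ are the singular values, and we omit $A^{\w0}$ and any factor with exponent $0$. For $s>d$ put $\phi^s(A)=|\det A|^{s/d}$. Writing $A_u=A_{u_1}\cdots A_{u_n}$ for a word $u=u_1\cdots u_n$, define
\[
P(\bA,s)=\lim_{n\to\infty}\frac1n\log\sum_{|u|=n}\phi^s(A_u),\qquad s(\bA)=\inf\{s\ge0:P(\bA,s)\le0\},
\]
the latter for $\bA\in\cA^C_{d,k}$. The number $s(\bA)$ is the \emph{singularity} (or affinity) \emph{dimension}. By Falconer's theorem \cite{Fa88}, if the norms are small enough then $\min(s(\bA),d)$ is the Hausdorff dimension of almost every self-affine set with linear parts $\bA$.

Answering a question of Falconer and Sloan \cite{FS09}, Feng and Shmerkin \cite{FS14} proved that $P(\cdot,s)$ and $s(\cdot)$ are continuous. Morris \cite{Mo16} found an elementary proof and showed that both quantities are computable. Cao, Pesin and Zhao \cite{CPZ19} extended continuity to invertible H\"older cocycles, and Jurga and Morris \cite{JM} proved analyticity for a class of planar systems that preserve a cone. As far as we know, no modulus of continuity valid for all tuples has been given.

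Let $\beta(s)$ be the smallest exponent that occurs on the right of \eqref{eq:svf}:
\[
\beta(s)=\begin{cases}s&\text{if }0<s<1,\\ \dist(s,\mathbb Z)&\text{if }1<s<d\text{ and }s\notin\mathbb Z,\\ 1&\text{if }s\in\{1,\ldots,d\}\text{ or }s>d.\end{cases}
\]
For $s\ge d$ the function $e^{P(\bA,s)}=\sum_i|\det A_i|^{s/d}$ is locally Lipschitz, so only $s\le d$ needs attention.

\begin{theorem}\label{thm:pressure}
Let $0<s\le d$, and write $\e=\|\bA-\bB\|$.
\begin{enumerate}
\item There is $c_d\in(0,1]$, depending only on $d$, such that for every bounded set $\cK\subset\cA_{d,k}$,
\[
\bigl|e^{P(\bA,s)}-e^{P(\bB,s)}\bigr|\le C\e^{c_d\beta(s)}\qquad(\bA,\bB\in\cK).
\]
\item For fixed $\bA\in\cG_{d,k}$ and $s$, we have $|P(\bA,s)-P(\bB,s)|=O(\e^{\beta(s)/d})$ as $\bB\to\bA$.
\item For every compact set $\cK\subset\cG_{d,k}$,
\[
|P(\bA,s)-P(\bB,s)|\le \frac{C}{\log(1/\e)}\qquad(\bA,\bB\in\cK,\ 0<\e\le1/10).
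\]
\end{enumerate}
In (1) and (3) the constant $C$ depends on $\cK$ but not on $s$.
\end{theorem}

\begin{theorem}\label{thm:dimension}
Write $\e=\|\bA-\bB\|$, and suppose that $0<\e\le1/10$.
\begin{enumerate}
\item On each compact subset of $\cA^C_{d,k}$, $|s(\bA)-s(\bB)|\le C\log\log(1/\e)/\log(1/\e)$.
\item On each compact subset of $\cG^C_{d,k}$, $|s(\bA)-s(\bB)|\le C/\log(1/\e)$.
\item The map $s(\cdot)$ is locally H\"older on $\{\bA\in\cA^C_{d,k}:s(\bA)\notin\{0,1,\ldots,d\}\}$.
\item At every $\bA\in\cG^C_{d,k}$, the map $s(\cdot)$ is pointwise H\"older with exponent $\beta(s(\bA))/d$.
\end{enumerate}
\end{theorem}

The loss of regularity near integer values of $s$ really occurs.

\begin{theorem}\label{thm:sharp}
Let $d,k\ge2$.
\begin{enumerate}
\item Let $s=m+\theta<d$ with $0<\theta<1$. If $m\le d-2$, there is a point of $\cG_{d,k}$ at which $P(\cdot,s)$ satisfies no H\"older condition with exponent greater than $\theta/(d-m)$. If $m\ge1$, the same holds with $(1-\theta)/(m+1)$. For $s\in\{1,\ldots,d-1\}$ it holds with $1/d$.
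\item If $s\in\{1,\ldots,d-1\}$ and $k\ge2\binom ds$, there is a point of $\cA_{d,k}$ at which $e^{P(\cdot,s)}$ satisfies no H\"older condition with exponent greater than $1/\binom ds$.
\item The modulus in Theorem~\ref{thm:dimension}(1) cannot be replaced by one of smaller order. If $d\ge3$, the same is true in Theorems~\ref{thm:pressure}(3) and \ref{thm:dimension}(2).
\end{enumerate}
\end{theorem}

Together with the example $A_i=\diag(1,\ldots,1,0)$ for $d-1<s<d$, this shows that no exponent greater than $\beta(s)$ is possible in Theorem~\ref{thm:pressure}(1). It also shows that $c_d\le 1/\binom{d}{\lfloor d/2\rfloor}$. For $d\ge3$, the singularity dimension is H\"older at every point of $\cG^C_{d,k}$ and yet is not locally H\"older there.

\subsection{The norm of matrix products}

For the pressure
\[
M(\bA,s)=\lim_{n\to\infty}\frac1n\log\sum_{|u|=n}\|A_u\|^s
\]
we obtain the exact exponent.

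\begin{theorem}\label{thm:norm}
Let $s>0$. The function $\exp(M(\cdot,s)/\max(1,s))$ is H\"older with exponent $\min(1,s)/d$ on bounded subsets of $\cA_{d,k}$. For $d\ge2$ this exponent is optimal, even on $\cG_{d,k}$.
\end{theorem}

\begin{corollary}\label{cor:exact}
Let $d\ge2$. The optimal local H\"older exponent of $e^{P(\cdot,s)}$ is $s/d$ on $\cA_{d,k}$ if $0<s\le1$; it is $(d-s)/d$ on $\cG_{d,k}$ if $d-1\le s<d$; and it is $1/\binom ds$ on $\cA_{d,k}$ if $s\in\{1,\ldots,d-1\}$ and $k\ge2\binom ds$.
\end{corollary}

In particular, for invertible $2\times2$ matrices the optimal exponent is $\frac12\min(s,2-s)$ for all $0<s<2$.

The case $s=\infty$ corresponds to the joint spectral radius. Epperlein and Wirth \cite{EW} proved that it is pointwise H\"older, and Colbrook and Stepaniants \cite[Theorem 2.3]{CS26} recently proved that it is locally $1/d$-H\"older. Our proof of Theorem~\ref{thm:norm} uses the same method as \cite{CS26}, applied to the approximate extremal functions of \cite{Mo16}. That method needs the potential to be a power of a single norm, which $\phi^s$ in general is not. For the related problem of H\"older continuity of Lyapunov exponents, see \cite{TV20,Ba26}.

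\subsection{A more general statement}

Let $(X,T)$ be a one-sided subshift of finite type, and let $X_n^*$ be the set of its words of length $n$. For $g\in C(X)$ and a bounded map $B:X\to\R^{d\times d}$, put $B(y,n)=B(T^{n-1}y)\cdots B(y)$, $S_ng=\sum_{i<n}g\circ T^i$ and
\[
P_g(B,s)=\lim_{n\to\infty}\frac1n\log\sum_{u\in X_n^*}\sup_{y\in[u]}e^{S_ng(y)}\phi^s(B(y,n)).
\]
A cocycle is \emph{locally constant} if it depends only on the first symbol. The main result of Feng and Shmerkin \cite[Theorem 1.4]{FS14} shows that such cocycles are continuity points of $P_g(\cdot,s)$ in the uniform topology. We give this a rate.

\begin{theorem}\label{thm:general}
Let $g$ be H\"older continuous. There is $c=c(d,X,g)>0$ with the following property. For all $0<s\le d$ and $\Lambda>0$ there is $C$ such that
\[
\bigl|e^{P_g(A,s)}-e^{P_g(B,s)}\bigr|\le C\|A-B\|_\infty^{c\beta(s)}
\]
whenever $A$ is locally constant and $\|A\|_\infty,\|B\|_\infty\le\Lambda$.
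\end{theorem}

No regularity is required of $B$. Since $P_g$ is $1$-Lipschitz in $g$, continuity at $A$ for arbitrary $g\in C(X)$ follows by approximation.

These results rest on an inequality for partition sums, Proposition~\ref{prop:CH}, which has the following consequence. For a Borel measure $\mu$ on $\R^{d\times d}$ with $\int\phi^s\,d\mu<\infty$, let $Z_n=\int\phi^s(A_1\cdots A_n)\,d\mu^{\otimes n}$, $Z_0=1$, and $\rho=\lim Z_n^{1/n}$.

\begin{theorem}\label{thm:morris}
There are $N,K,C$, depending only on $d$, such that for all $s>0$ and all such $\mu$,
\[
Z_N\le C\rho\, Z_1^{N-1},
\]
and, if $\rho>0$, then $Z_n\le Cn^K\rho^n\max_{0\le j<N}Z_j\rho^{-j}$ for all $n\ge1$.
\end{theorem}

The first inequality was conjectured by Morris \cite[\S2.2]{Mo16}, who allowed $C$ to depend continuously on $s$. He proved it for $d=2$, and for rational $s$ with $N$ and $C$ depending on $s$. It is an analogue of an inequality of Bochi for the joint spectral radius \cite{Bo03}, a paper which also brought invariant theory into the subject.

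The main idea is the following. A trace identity rewrites a long product of matrices in terms of shorter products and traces. Applied to $A^{\w m}$ and $A^{\w(m+1)}$ separately, it may have its dominant terms in different places, and then it says nothing about $\phi^s$. We apply it to the tensor product, and show that a single term dominates in both factors at once. This conclusion does not involve $s$.

Section~\ref{sec:linear} contains the linear algebra, and Section~\ref{sec:CH} the inequality for partition sums. The continuity estimates are proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains the examples and some final remarks.

\section{Linear algebraic preliminaries}\label{sec:linear}

\subsection{Simultaneous domination}

The first lemma is a quantitative form of a familiar fact about matroids: a circuit and a cocircuit cannot meet in exactly one element.

\begin{lemma}\label{lem:sync}
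Let $\Omega$ be a finite set, $\omega_0\in\Omega$, and $c\in\R^\Omega$ with $c_{\omega_0}\ne0$. Let $E_1,\ldots,E_r$ be subspaces of $\R^\Omega$, on none of which the coordinate $\omega_0$ vanishes identically. Suppose that
\begin{equation}\label{eq:orth}
\sum_{\omega\in\Omega}c_\omega\, x^{(1)}_\omega\cdots x^{(r)}_\omega=0\qquad\text{whenever }x^{(j)}\in E_j\text{ for all }j.
\end{equation}
Then there is $K\ge1$ such that, for all $x^{(1)}\in E_1,\ldots,x^{(r)}\in E_r$, some $\omega\ne\omega_0$ satisfies
\[
|x^{(j)}_{\omega_0}|\le K|x^{(j)}_\omega|\qquad\text{for every }j=1,\ldots,r.
\]
\end{lemma}

\begin{proof}
Say that $S\subset\Omega\setminus\{\omega_0\}$ is \emph{$j$-determining} if every element of $E_j$ that vanishes on $S$ vanishes at $\omega_0$. Such a set is nonempty, and on $E_j$ the coordinate $\omega_0$ is a linear combination of the coordinates in $S$. So we can choose one $K\ge1$ such that $|x_{\omega_0}|\le K\max_{\omega\in S}|x_\omega|$ for all $j$, all $j$-determining $S$ and all $x\in E_j$.

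Given the vectors $x^{(j)}$, let $S_j=\{\omega\ne\omega_0:K|x^{(j)}_\omega|<|x^{(j)}_{\omega_0}|\}$. This set is not $j$-determining, so some $y^{(j)}\in E_j$ vanishes on $S_j$ but not at $\omega_0$. By \eqref{eq:orth} applied to the $y^{(j)}$, there is $\omega\ne\omega_0$ with $y^{(j)}_\omega\ne0$ for all $j$. This $\omega$ lies in no $S_j$.
\end{proof}

\subsection{Trace identities}

We need two classical identities for $D\times D$ matrices, which go back to Razmyslov \cite{Ra74} and Procesi \cite{Pr76}. The first is
\begin{equation}\label{eq:id1}
\sum_{\sigma\in S_{D+1}}\sgn(\sigma)\prod_{(i_1\cdots i_l)}\tr(X_{i_1}\cdots X_{i_l})=0,
\end{equation}
where the product is over the cycles of $\sigma$, fixed points included. It expresses the vanishing of the antisymmetrizer on $(\R^D)^{\otimes(D+1)}$. The second is that, for some $N=N(D)$ and some rational numbers $c_\omega$,
\begin{equation}\label{eq:id2}
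X_1\cdots X_N=\sum_\omega c_\omega\,\tr(X_{w_1})\cdots\tr(X_{w_l})\,X_{w_0}.
\end{equation}
Here $\omega=(w_0;w_1,\ldots,w_l)$ runs over the lists of words such that $l\ge1$, the words $w_1,\ldots,w_l$ are nonempty, and each of the letters $1,\ldots,N$ occurs exactly once in $w_0w_1\cdots w_l$.

We recall the derivation of \eqref{eq:id2}. The Nagata--Higman theorem \cite{Hi56} states that in characteristic zero, an associative algebra satisfying $x^D=0$ also satisfies $x_1\cdots x_N=0$ with $N=2^D-1$. Apply this to the relatively free algebra and take multilinear parts. It follows that $X_1\cdots X_N$ is a rational combination of expressions $U\bigl(\sum_{\pi\in S_D}V_{\pi(1)}\cdots V_{\pi(D)}\bigr)U'$, where $U,U'$ and the nonempty monomials $V_i$ together contain each variable once. The polarized Cayley--Hamilton theorem rewrites the inner sum as a combination of multilinear terms, each of which contains a trace.

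Now fix dimensions $d_1,\ldots,d_r$ and exponents $\beta_1,\ldots,\beta_r\in(0,1]$. Put $D=d_1\cdots d_r$, $N=N(D)$ and $\beta_*=\min_j\beta_j$. Let $\cS=\prod_j\R^{d_j\times d_j}$, with coordinatewise multiplication. For $a=(a^{(1)},\ldots,a^{(r)})\in\cS$ set
\[
\Phi(a)=\prod_j\|a^{(j)}\|^{\beta_j},\qquad\tau(a)=\prod_j|\tr a^{(j)}|^{\beta_j}.
\]
Then $\Phi$ is sub-multiplicative and $\tau\le D\Phi$. By \eqref{eq:svf}, $\phi^s$ has the form $\Phi$ for $0<s\le d$, with $r\le2$ and $\beta_*=\beta(s)$.

\begin{proposition}\label{prop:ineq}
There is $C$, depending only on $d_1,\ldots,d_r$, such that for all $a_i,b\in\cS$,
\begin{align}
\tau(a_1)\cdots\tau(a_{D+1})&\le C\sum_{\sigma\ne\mathrm{id}}\ \prod_{(i_1\cdots i_l)}\tau(a_{i_1}\cdots a_{i_l}),\label{eq:in1}\\
\Phi(a_1\cdots a_Nb)&\le C\sum_\omega\tau(a_{w_1})\cdots\tau(a_{w_l})\,\Phi(a_{w_0}b).\label{eq:in2}
\end{align}
\end{proposition}

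\begin{proof}
Substitute $X_i=\bigotimes_ja_i^{(j)}$ in \eqref{eq:id2}, and take the matrix coefficient with respect to vectors $\bigotimes_j\xi_j$ and $\bigotimes_j\eta_j$. Adjoin an index $\omega_0$ with $c_{\omega_0}=-1$. We obtain $\sum_\omega c_\omega\prod_jx^{(j)}_\omega=0$, where
\[
x^{(j)}_{\omega_0}=\langle\xi_j,a_1^{(j)}\cdots a_N^{(j)}\eta_j\rangle,\qquad
x^{(j)}_\omega=\tr(a^{(j)}_{w_1})\cdots\tr(a^{(j)}_{w_l})\,\langle\xi_j,a^{(j)}_{w_0}\eta_j\rangle.
\]
Let $E_j$ be the span of all vectors $x^{(j)}$ that arise in this way. The data for different $j$ can be chosen independently, so \eqref{eq:orth} holds by multilinearity. The coordinate $\omega_0$ is not identically zero on $E_j$, as identity matrices show. Thus Lemma~\ref{lem:sync} applies.

Given the $a_i$ and $b$, choose unit vectors $\xi_j,\eta_j'$ such that, with $\eta_j=b^{(j)}\eta_j'$, we have $x^{(j)}_{\omega_0}=\|(a_1\cdots a_Nb)^{(j)}\|$. The lemma provides a single $\omega$ such that for every $j$,
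\[
\|(a_1\cdots a_Nb)^{(j)}\|\le K\,|\tr a^{(j)}_{w_1}|\cdots|\tr a^{(j)}_{w_l}|\,\|(a_{w_0}b)^{(j)}\|.
\]
Raising this to the power $\beta_j$ and multiplying over $j$ gives \eqref{eq:in2}, with $C=K^r$. The same argument applied to \eqref{eq:id1}, with $\Omega=S_{D+1}$ and $\omega_0=\mathrm{id}$, gives \eqref{eq:in1}.
\end{proof}

\subsection{A quantitative cone condition}

\begin{lemma}\label{lem:cone}
For each $h\ge1$ there is $\kappa_h\in(0,1]$ such that the following holds. Let $M$ be an $h\times h$ matrix with $\|M\|\le1$ and spectral radius at least $\nu>0$. Then there is $c>0$ such that
\[
\|M_1\cdots M_\ell\|\ge c\,(\nu/2)^\ell
\]
for all $\ell$ and all matrices $M_i$ with $\|M_i-M\|\le\kappa_h\nu^{2h^2}$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of $M$. Choose $x\in[\nu^2/4,\nu^2/2]$ at distance at least $\nu^2/(16h^2)$ from all the numbers $\bar\lambda_i\lambda_j$. The operator $Q\mapsto M^*QM-xQ$ on $\C^{h\times h}$ has norm at most $2$ and eigenvalues $\bar\lambda_i\lambda_j-x$. By Cramer's rule its inverse has norm $O_h(\nu^{-2h^2})$. Hence there is a Hermitian matrix $Q$ with $\|Q\|=O_h(\nu^{-2h^2})$ such that $q(v)=v^*Qv$ satisfies
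\[
q(Mv)-xq(v)=|v|^2\qquad(v\in\C^h).
\]
For small $\kappa_h$ we have $|q(M_iv)-q(Mv)|\le3\|M_i-M\|\|Q\||v|^2\le|v|^2$, and so $q(M_iv)\ge xq(v)$ for all $v$. If $v$ is an eigenvector of $M$ whose eigenvalue has modulus at least $\nu$, the displayed identity gives $q(v)>0$. Finally, $\|Q\|\,|M_1\cdots M_\ell v|^2\ge x^\ell q(v)$.
\end{proof}

\section{A Cayley--Hamilton inequality for partition sums}\label{sec:CH}

Let $a_1,\ldots,a_k\in\cS$. Let $W$ be a positive function on words with $W(\emptyset)=1$ and
\[
H^{-1}W(u)W(v)\le W(uv)\le H\,W(u)W(v)
\]
for some $H\ge1$. Define
\[
Z_n=\sum_{|u|=n}W(u)\Phi(a_u),\qquad Y_n=\sum_{|u|=n}W(u)\tau(a_u),\qquad\rho=\lim_{n\to\infty}Z_n^{1/n}.
\]
The limit exists, and $\rho^n\le HZ_n$, because $HZ_n$ is sub-multiplicative. In this section \emph{all constants depend only on $d_1,\ldots,d_r$ and $H$}. The arguments are unchanged if the alphabet is a $\sigma$-finite measure space, sums are replaced by integrals, and $Z_1<\infty$.

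\begin{proposition}\label{prop:CH}
There is $C$ such that for all $n\ge1$ and $m\ge0$:
\begin{enumerate}
\item $Y_n\le C\rho^n$;
\item $Y_{n'}\ge C^{-1}\rho^{n'}$ for some $n'\in\{n,2n,\ldots,Nn\}$;
\item $Z_{Nn+m}\le C\sum_{i=1}^N\rho^{in}Z_{(N-i)n+m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{eq:in1} to $a_{u^1},\ldots,a_{u^{D+1}}$, multiply by $\prod_iW(u^i)$, and sum over all words $u^i$ of length $n$. Each $u^i$ occurs in exactly one cycle, so the sums factorize:
\[
Y_n^{D+1}\le C\sum_{\sigma\ne\mathrm{id}}\ \prod_{(i_1\cdots i_l)}Y_{ln}.
\]
Let $y=\max_{2\le l\le D+1}Y_{ln}^{1/l}$. Every $\sigma\ne\mathrm{id}$ moves at least two points, so if $y\le Y_n$ then each product on the right is at most $y^2Y_n^{D-1}$. Thus in all cases $Y_n\le C_1y$, with $C_1\ge1$. Starting from $n_0=n$, we can therefore choose integers $n_{i+1}\ge2n_i$ such that
\[
Y_{n_i}^{1/n_i}\le C_1^{1/n_i}\,Y_{n_{i+1}}^{1/n_{i+1}}.
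\]
Since $\sum_i1/n_i\le2/n$ and $\limsup Y_j^{1/j}\le\rho$, we obtain $Y_n\le C_1^2\rho^n$. This is (1).

Next let $\lambda=\max_{1\le l\le N}Y_{ln}^{1/l}$. Sum \eqref{eq:in2} in the same way, over $N$ words of length $n$ and, in the role of $b$, one word of length $m$. This gives
\begin{equation}\label{eq:rec}
Z_{Nn+m}\le C_2\sum_{i=1}^N\lambda^iZ_{(N-i)n+m},
\end{equation}
with $C_2\ge1$. By (1) we have $\lambda\le C\rho^n$, and (3) follows. If $\lambda=0$, then \eqref{eq:rec} gives $\rho=0$. Otherwise, taking $m$ to be a multiple of $n$ and using induction, we see that $Z_{jn}(2C_2\lambda)^{-j}$ is bounded in $j$. In either case $\rho^n\le2C_2\lambda$, which gives (2).
\end{proof}

\begin{corollary}\label{cor:growth}
There are $C,K$ such that for all $R>0$ with $R\ge\rho$, and all $n\ge1$,
\[
\max_{0\le j\le n}Z_jR^{-j}\le Cn^K\max_{0\le j<N}Z_jR^{-j}.
\]
\end{corollary}

\begin{proof}
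Denote the left side by $U_n$, and put $\gamma=1-1/(2N)$. If $j\ge N$, then $j-\lfloor j/N\rfloor\le\gamma j$. So Proposition~\ref{prop:CH}(3), with block length $\lfloor j/N\rfloor$, gives $Z_jR^{-j}\le CU_{\lfloor\gamma j\rfloor}$. As $\lfloor\gamma N\rfloor=N-1$, it follows that $U_n\le CU_{\lfloor\gamma n\rfloor}$ for $n\ge N$. After at most $1+\log n/\log(1/\gamma)$ applications of this inequality, the index is below $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morris}]
For $s\ge d$ we have $Z_n=\rho^n$. For $s<d$, take $W\equiv1$ and $\Phi=\phi^s$, and restrict $\mu$ to $\{\phi^s>0\}$, where it is $\sigma$-finite. Use Proposition~\ref{prop:CH}(3) with $n=1$ and $m=0$. Since $\rho\le Z_1$ and $Z_j\le Z_1^j$, it gives the first inequality. The second is Corollary~\ref{cor:growth}. Only finitely many lists $(d_j)$ occur for a given $d$, and both inequalities persist when $N$ is increased, so the constants can be chosen to depend only on $d$.
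\end{proof}

\section{Proofs of the continuity estimates}\label{sec:proofs}

\subsection{Perturbations of words}

We keep the setting of Section~\ref{sec:CH}, with a finite alphabet. Fix $\Lambda\ge1$ bounding all the numbers $\|a_i^{(j)}\|$ and $W(i)$. From now on, multiplicative constants may also depend on $k$ and $\Lambda$. They do not depend on the $\beta_j$ unless we say so.

Let $0<\e\le1$. An \emph{$\e$-perturbation} of a word $u=u_1\cdots u_n$ is a product $b=b_1\cdots b_n$ in $\cS$ with $\|b_t^{(j)}-a_{u_t}^{(j)}\|\le\e$ for all $t$ and $j$. Let $\Delta_j(u)$ be the supremum of $\|b^{(j)}-a_u^{(j)}\|$ over all such $b$, and put
\[
\Psi(u)=\prod_j\bigl(\|a_u^{(j)}\|^{\beta_j}+\Delta_j(u)^{\beta_j}\bigr)-\Phi(a_u).
\]
Since $x\mapsto x^{\beta_j}$ is sub-additive, expanding the products shows that every $\e$-perturbation $b$ of $u$ satisfies
\begin{equation}\label{eq:psi}
\Phi(b)\le\Phi(a_u)+\Psi(u),\qquad\tau(a_u)\le\tau(b)+C\Psi(u).
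\end{equation}
Moreover, if $\Delta_j(u)\ge\eta\|a_u^{(j)}\|$ for some $j$, then $\eta^{\beta_j}\Phi(a_u)\le\Psi(u)$.

\begin{lemma}\label{lem:expand}
There is $C_0$ with the following property. If $Z_m\le\Gamma R^m$ for $0\le m\le n$, and $x:=C_0n\Gamma\e^{\beta_*}/R\le1/2$, then
\[
\sum_{|u|=n}W(u)\Psi(u)\le2x\Gamma R^n.
\]
\end{lemma}

\begin{proof}
Deleting from $u$ the letters in a set $S$ of positions leaves $|S|+1$ possibly empty words, which we call the gaps of $S$. Expanding $b^{(j)}$ gives
\[
\Delta_j(u)^{\beta_j}\le\sum_{S\ne\emptyset}\e^{\beta_j|S|}\prod_{v\text{ gap of }S}\|a_v^{(j)}\|^{\beta_j}.
\]
So $\Psi(u)$ is bounded by a sum over $r$-tuples $(S_1,\ldots,S_r)$ of sets, not all empty. In each term, use sub-multiplicativity to cut all $r$ coordinates at the positions of $S=\bigcup_jS_j$. Each position of $S$ contributes at most $\Lambda^r\e^{\beta_*}$, and at most $2^{r|S|}$ tuples have union $S$. Hence
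\[
W(u)\Psi(u)\le\sum_{S\ne\emptyset}\bigl(2^r\Lambda^{r+1}H^2\e^{\beta_*}\bigr)^{|S|}\prod_{v\text{ gap of }S}W(v)\Phi(a_v).
\]
Now sum over $u$. With $C_0=2^r\Lambda^{r+1}H^2k$, the sets of size $l$ contribute at most $n^l(C_0\e^{\beta_*})^l\Gamma^{l+1}R^{n-l}=x^l\Gamma R^n$.
\end{proof}

Let $Z_n^+$ and $Z_n^-$ be defined as $Z_n$, with $\Phi(a_u)$ replaced by the supremum and the infimum, respectively, of $\Phi(b)$ over the $\e$-perturbations of $u$. Let $\rho^\pm=\limsup(Z_n^\pm)^{1/n}$.

\begin{proposition}\label{prop:pert}
There is $c>0$, depending only on $d_1,\ldots,d_r$ and $H$, such that
\[
\rho^+\le\rho+C\e^{c\beta_*},\qquad\rho^-\ge\rho-C'\e^{c\beta_*}.
\]
The constant $C'$ may depend on $\beta_*$, but $C$ does not.
\end{proposition}

\begin{proof}
Both $\rho$ and $\rho^+$ are bounded by a constant, so we may assume that $\e^{\beta_*}$ is small. By Corollary~\ref{cor:growth}, if $R\ge\max(\rho,1/n)$ then
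\begin{equation}\label{eq:Gamma}
Z_m\le\Gamma R^m\quad(0\le m\le n),\qquad\text{with }\Gamma=Cn^{K+N}.
\end{equation}
Put $L=K+N+2$.

\emph{Upper bound.} Take $R=\rho+1/n$. In Lemma~\ref{lem:expand} we then have $x\le Cn^L\e^{\beta_*}$. Choose the largest $n$ for which this bound is at most $1/2$. Since $HZ_n^+$ is sub-multiplicative, the lemma and \eqref{eq:psi} give $(\rho^+)^n\le HZ_n^+\le2H\Gamma R^n$. Therefore
\[
\rho^+\le(\rho+1/n)(2H\Gamma)^{1/n}\le\rho+Cn^{-1/2}\le\rho+C\e^{\beta_*/(2L)}.
\]

\emph{Lower bound.} As in \cite{FS14}, we find a large subsystem that satisfies a cone condition. Here traces and the pigeonhole principle take the place of the theorem of Oseledets.

Put $L'=2LD^2+2L+1$ and $n_0=\lfloor\e^{-\beta_*/L'}/N\rfloor$. It suffices to prove that $\rho^-\ge\rho-C'n_0^{-1/2}$, so we may assume $\rho\ge1/n_0$. By Proposition~\ref{prop:CH}(2) there is $n\in[n_0,Nn_0]$ with $Y_n\ge C^{-1}\rho^n$. Then $\e^{\beta_*}\le n^{-L'}$. Since $n$ is large, \eqref{eq:Gamma} holds with $R=\rho$ and $\Gamma=n^{L-1}$, and Lemma~\ref{lem:expand} gives
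\begin{equation}\label{eq:err}
\sum_{|u|=n}W(u)\Psi(u)\le Cn^{2L-L'}\rho^n.
\end{equation}

Set $\nu_j=n^{-L/\beta_j}/d_j$ and $\eta_j=\frac12\kappa_{d_j}\nu_j^{2d_j^2}$. Call a word $u$ of length $n$ \emph{good} if $\Phi(a_u)>0$ and, for every $j$,
\[
|\tr a_u^{(j)}|\ge n^{-L/\beta_j}\|a_u^{(j)}\|,\qquad\Delta_j(u)\le\eta_j\|a_u^{(j)}\|.
\]
If the first inequality fails for some $j$, then $\tau(a_u)\le Dn^{-L}\Phi(a_u)$. If the second fails, then $\tau(a_u)\le D\eta_j^{-\beta_j}\Psi(u)\le Cn^{2LD^2}\Psi(u)$. By \eqref{eq:Gamma} and \eqref{eq:err}, the words that are not good contribute at most $C\rho^n/n$ to $Y_n$. Thus
\[
\sum_{u\text{ good}}W(u)\Phi(a_u)\ge C^{-1}\rho^n.
\]

For each $j$, partition the unit sphere of $\R^{d_j\times d_j}$ into at most $C\eta_j^{-d_j^2}$ sets of diameter at most $\eta_j$. Classify the good words according to the sets that contain the matrices $\hat a_u^{(j)}=a_u^{(j)}/\|a_u^{(j)}\|$. There are at most $n^{C/\beta_*}$ classes, so one class $\Sigma$ satisfies
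\[
\sum_{u\in\Sigma}W(u)\Phi(a_u)\ge n^{-C/\beta_*}\rho^n.
\]
Fix $u^0\in\Sigma$. The matrix $\hat a_{u^0}^{(j)}$ has spectral radius at least $\nu_j$. If $b$ is an $\e$-perturbation of any $u\in\Sigma$, then $b^{(j)}/\|a_u^{(j)}\|$ lies within $2\eta_j$ of this matrix. By Lemma~\ref{lem:cone}, every $\e$-perturbation $b$ of a concatenation $u^1\cdots u^\ell$ of words from $\Sigma$ satisfies
\[
\Phi(b)\ge c'\prod_{i=1}^\ell\Bigl(\Phi(a_{u^i})\prod_j(\nu_j/2)^{\beta_j}\Bigr),
\]
where $c'>0$ does not depend on $\ell$ or on the words. Note that $\prod_j(\nu_j/2)^{\beta_j}\ge C^{-1}n^{-rL}$. Summing with the weights $W$ and letting $\ell\to\infty$, we get $(\rho^-)^n\ge n^{-C/\beta_*}\rho^n$. Hence $\rho^-\ge\rho-C(\log n)/(\beta_*n)$, which is enough.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:general} and \ref{thm:pressure}(1)}

For Theorem~\ref{thm:pressure}(1), take $W\equiv1$ and let the coordinates of $a_i$ be the exterior powers of $A_i$ that occur in \eqref{eq:svf}. Exterior powers are Lipschitz on bounded sets, so the products formed from $\bB$ are $C\|\bA-\bB\|$-perturbations of the corresponding words. The upper bound in Proposition~\ref{prop:pert} gives
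\[
e^{P(\bB,s)}\le e^{P(\bA,s)}+C\|\bA-\bB\|^{c_d\beta(s)}.
\]
(When $\|\bA-\bB\|$ is not small, this is trivial.) Now exchange $\bA$ and $\bB$.

For Theorem~\ref{thm:general}, transpose all matrices, so that products are written from left to right. Extend $g$ to a H\"older function on the full shift, and let $W(u)$ be the supremum of $e^{S_{|u|}g}$ over the cylinder $[u]$ of the full shift. By bounded distortion, $W$ is as in Section~\ref{sec:CH} for some $H=H(g)$, and $e^{S_{|u|}g}\ge W(u)/H$ on $[u]$.

Let $Q$ be the $k\times k$ transition matrix of $X$, which we may assume has no zero row, and let $E_{ij}$ denote the matrix units. Adjoin to $a_i$ the further coordinate $E_{ii}Q$, with exponent $1$; this way of encoding the transitions is as in \cite{Ko14}. The corresponding coordinate of $a_u$ is zero if $u\notin X_{|u|}^*$, and otherwise has norm between $1$ and $\sqrt k$. Therefore $\rho=e^{P_g(A,s)}$. For each $y\in[u]\cap X$, the cocycle $B$ defines a $C\|A-B\|_\infty$-perturbation of $u$ that leaves the new coordinate unchanged. Hence $\rho^-\le e^{P_g(B,s)}\le\rho^+$, and Proposition~\ref{prop:pert} completes the proof.\qed

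\subsection{Proof of Theorem~\ref{thm:pressure}(2) and (3)}

Here $W\equiv1$ and $\Phi=\phi^s$, and we indicate the tuple by writing $Z_n(\bA)$, $Y_n(\bA)$ and $\rho(\bA)$. The next lemma can also be deduced from the work of Bochi and Morris \cite{BM18}, from which we borrow the idea of passing to the identity component of the Zariski closure.

\begin{lemma}\label{lem:reductive}
If $\bA\in\cG_{d,k}$ is block diagonal with irreducible blocks, then $Z_n(\bA)\le\Gamma\rho(\bA)^n$ for some $\Gamma$ and all $n$.
\end{lemma}

\begin{proof}
The Zariski closure $G\subset GL_d(\C)$ of the semigroup generated by $\bA$ is a group. It is reductive, since it acts completely reducibly on $\C^d$. Let $G^0$ be its identity component, and let $\mathfrak A_j$ be the span of the image of $G^0$ in the $j$-th of the exterior powers in \eqref{eq:svf}. Each $\mathfrak A_j$ is a semisimple algebra, so the form $\tr(xy)$ is non-degenerate on it.

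Let $x_j\in\mathfrak A_j$ have norm $1$. Each function $h\mapsto\tr(x_jh^{(j)})$ is not identically zero on the irreducible variety $G^0$, so neither is their product. The products $A_v$ that lie in $G^0$ are Zariski dense in $G^0$. Hence there is a word $v$ with $\tr(x_ja_v^{(j)})\ne0$ for all $j$. By compactness, there is a finite set $V$ of words such that $\Phi(a_u)\le C\sum_{v\in V}\tau(a_{uv})$ whenever $A_u\in G^0$.

Since $G/G^0$ is finite, every word can be extended by a word of bounded length so that its product lies in $G^0$. By invertibility, this changes $\Phi$ by a bounded factor. So $Z_n\le C\sum_{l\le l_0}Y_{n+l}$ for some $l_0$, and Proposition~\ref{prop:CH}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}(2)]
Suppose first that $\bA$ is as in Lemma~\ref{lem:reductive}. Put $\rho=\rho(\bA)>0$ and $n_0=\lfloor c\e^{-\beta(s)}\rfloor$, with $c>0$ small. Choose $n\in[n_0,Nn_0]$ with $Y_n(\bA)\ge C^{-1}\rho^n$. Apply Lemma~\ref{lem:expand} with $R=\rho$ and the constant $\Gamma$ of Lemma~\ref{lem:reductive}; here $x=O(c)$. If $c$ is small enough, \eqref{eq:psi} gives
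\[
Z_n(\bB)\le2\Gamma\rho^n,\qquad Y_n(\bB)\ge(2C)^{-1}\rho^n.
\]
By Proposition~\ref{prop:CH}(1) for $\bB$, the numbers $\rho(\bB)^n$ and $\rho^n$ agree up to a bounded factor. Thus
\begin{equation}\label{eq:reductive}
|P(\bB,s)-P(\bA,s)|=O(\e^{\beta(s)}).
\end{equation}

In general, after a fixed change of basis $\bA$ is block upper triangular, with at most $d$ irreducible diagonal blocks. Let $\bA'$ be its block diagonal part. A diagonal conjugation multiplies the $(i,j)$ block by $t^{j-i}$. Letting $t\to0$ and using continuity, we get $P(\bA,s)=P(\bA',s)$, as observed in \cite{Mo16}. For $t=\e^{1/d}$, the same conjugation takes $\bB$ to within $O(t+\e t^{1-d})=O(\e^{1/d})$ of $\bA'$. Now apply \eqref{eq:reductive} at $\bA'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}(3)]
We may assume that $\e$ is small. Let $\Lambda\ge2$ bound the norms of all exterior powers of the matrices in $\cK$ and of their inverses, and let $b_i\in\cS$ correspond to $B_i$. For words of length $n\le c\log(1/\e)$, with $c=c(\cK)>0$ small,
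\[
|\tr a_u^{(j)}-\tr b_u^{(j)}|\le Cn\Lambda^n\e\le\Lambda^{-n}.
\]
For $J\subset\{1,\ldots,r\}$, let $Y_n^J$ and $\rho_J$ be the quantities formed from $\bB$ using only the coordinates in $J$; in particular $Y_n^\emptyset=k^n=\rho_\emptyset^n$. Since $\|b_u^{(j)}\|\ge\Lambda^{-|u|}$, we have $\rho_J\prod_{j\notin J}\Lambda^{-\beta_j}\le\rho(\bB)$. By Proposition~\ref{prop:CH}(1),
\[
Y_n(\bA)\le\sum_JY_n^J\prod_{j\notin J}\Lambda^{-n\beta_j}\le C\rho(\bB)^n.
\]
By Proposition~\ref{prop:CH}(2), we can choose such an $n$, comparable to $\log(1/\e)$, with $Y_n(\bA)\ge C^{-1}\rho(\bA)^n$. Then $P(\bA,s)\le P(\bB,s)+C/n$, and no constant depends on $s$. Exchange $\bA$ and $\bB$ to finish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dimension}}

On a compact subset of $\cA^C_{d,k}$ all norms are at most $e^{-\gamma}$, for some $\gamma>0$. Since $\phi^t(A)\le\phi^s(A)\|A\|^{t-s}$ for $t\ge s$,
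\begin{equation}\label{eq:slope}
P(\bA,t)\le P(\bA,s)-\gamma(t-s).
\end{equation}
In particular $s(\cdot)$ is bounded, so we may assume that $\e$ is small. Also $P(\bA,t)\le-\gamma h$ whenever $t\ge s(\bA)+h$. Hence there is $\gamma'>0$ such that, for $0<h\le1$,
\begin{equation}\label{eq:crit}
t\ge s(\bA)+h\ \text{ and }\ e^{P(\bB,t)}\le e^{P(\bA,t)}+\gamma'h\quad\Longrightarrow\quad s(\bB)\le t.
\end{equation}
Below, values $t>d$ are covered by the Lipschitz bound noted before Theorem~\ref{thm:pressure}. The reverse inequalities follow by symmetry.

For (1), let $h=2c_d^{-1}\log\log(1/\e)/\log(1/\e)$. Choose $t\in[s(\bA)+h,s(\bA)+3h]$ with $\dist(t,\mathbb Z)\ge h$. The error in Theorem~\ref{thm:pressure}(1) is at most $C\e^{c_dh}=C(\log(1/\e))^{-2}\le\gamma'h$, so \eqref{eq:crit} applies.

For (2), take $t=s(\bA)+h$ and $h=C_1/\log(1/\e)$ with $C_1$ large, and use Theorem~\ref{thm:pressure}(3).

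For (3), note that $s(\cdot)$ is continuous by (1), and that $\beta\ge\beta_0>0$ near any positive number outside $\{1,\ldots,d\}$. Take $t=s(\bA)+h$ and $h=C_1\e^{c_d\beta_0}$, and use Theorem~\ref{thm:pressure}(1).

For (4), recall that $P(\bA,s(\bA))=0$ for invertible tuples. By \eqref{eq:slope} we have $|s(\bB)-s(\bA)|\le\gamma^{-1}|P(\bB,s(\bA))|$, and Theorem~\ref{thm:pressure}(2) applies.\qed

\subsection{Proof of the estimate in Theorem~\ref{thm:norm}}

Put $q=\min(1,s)$ and $p=s/q$. Call a continuous function $f\ge0$ on $\R^d$ a \emph{gauge} if it is sub-additive and $f(tv)=|t|^qf(v)$. Say that $f$ has \emph{rate} $R$ for $\bA$ if $\bigl(\sum_if(A_iv)^p\bigr)^{1/p}\le Rf(v)$ for all $v$. If a gauge that vanishes only at $0$ has rate $R$, then $e^{M(\bA,s)/p}\le R$. Conversely, for any $R>e^{M(\bA,s)/p}$,
\[
f(v)=\Bigl(\sum_uR^{-p|u|}|A_uv|^s\Bigr)^{1/p}
\]
is such a gauge, the sum being over all words. Fix this $f$. Let $0<\e=\|\bA-\bB\|\le1$ and $\delta=\e^{q/d}$.

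Choose a matrix $V$ with columns in $\{f\le1\}$ and with $|\det V|$ maximal. Then $\max_i|x_i|^q\le f(Vx)\le\sum_i|x_i|^q$. By the singular value decomposition of $V$, after an orthogonal change of coordinates we have
\[
f(v)\asymp\max_iw_i|v_i|^q,\qquad0<w_1\le\cdots\le w_d,
\]
with implied constants depending only on $d$.

Call $l$ a \emph{break} if $l=d$ or $w_l<\delta w_{l+1}$. Obtain $\bA'$ from $\bA$ by setting to zero each entry $(i,j)$ such that $i\le l<j$ for some break $l$. For these entries $w_i\le\delta w_j$, so each difference $E$ between a matrix of $\bA$ and the corresponding matrix of $\bA'$ satisfies $f(Ev)\le C\delta f(v)$. Hence $f$ has rate $R+C\delta$ for $\bA'$.

For each break $l$, the space $H_l=\mathrm{span}(e_{l+1},\ldots,e_d)$ is invariant under $\bA'$. So the gauge
\[
f_l(v)=\inf_{h\in H_l}f(v+h)\asymp\max_{i\le l}w_i|v_i|^q
\]
also has rate $R+C\delta$ for $\bA'$. Let $t_l=1$ at the first break, and let $t_{l'}=t_lw_l/(\delta w_{l+1})<t_l$ for consecutive breaks $l<l'$. By Minkowski's inequality, $F=\sum_lt_lf_l$ has the same rate. Moreover $F(v)\asymp\max_iw_i'|v_i|^q$, where $w_i'=t_lw_i$ and $l$ is the first break with $l\ge i$.

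By construction $1\le w'_{i+1}/w'_i\le1/\delta$, and the ratio equals $1/\delta$ when $i$ is a break. Therefore
\[
F(Ev)\le C\delta F(v),\qquad F((B_i-A_i)v)\le C\e^q\delta^{1-d}F(v)=C\delta F(v).
\]
So $F$ has rate $R+C\delta$ for $\bB$. Let $R\downarrow e^{M(\bA,s)/p}$, and then exchange $\bA$ and $\bB$.\qed

\section{Examples and further remarks}\label{sec:examples}

For fixed $s$, replacing a matrix by $l$ copies of $l^{-1/s}$ times that matrix does not change $P(\cdot,s)$. So an example with $k=2$ gives examples for all $k\ge2$. We write $J=\sum_{j<d}E_{j,j+1}$.

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let first $0<s<1$. Choose distinct $p_1,\ldots,p_d\in(0,1)$, with indices taken modulo $d$, and let
\[
A_1=\diag(p_j^{1/s})+J,\qquad A_2=\diag((1-p_j)^{1/s})+J,\qquad B_i=A_i+\e E_{d,1}.
\]
As before, $\bA$ has the same pressure as its diagonal part, so $P(\bA,s)=0$.

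Let $\mathbb P_j$ be the Bernoulli measure that gives the letter $1$ probability $p_j$, and put $q_j=(p_j+p_{j+1})/2$. Let $\mathcal B_j$ consist of the words with the following two properties. In every nonempty prefix, the frequency of the letter $1$ lies strictly on the same side of $q_{j-1}$ as $p_j$. In every nonempty suffix, it lies strictly on the same side of $q_j$ as $p_j$.

There is $c>0$ such that, for all large $L$, the words of length $L$ in $\mathcal B_j$ have $\mathbb P_j$-probability at least $c$. Indeed, a random walk with positive drift stays positive forever with positive probability. The conditions on prefixes and on suffixes of length at most $L/2$ are independent, and the remaining conditions fail with exponentially small probability.

Consider the words $u=v_1\cdots v_{d\ell}$ with $v_i\in\mathcal B_i$ and $n\le|v_i|<2n$. For fixed $\ell$, this factorization is unique. Otherwise, at the first difference we would have, say, $v_i'=v_iz$ with $i<d\ell$ and $0<|z|<n$. Then $z$ would be both a suffix of $v_i'$ and a prefix of $v_{i+1}$, so its frequency would lie on both sides of $q_i$.

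All entries of the $B_i$ are non-negative. Consider the path of indices that stays at $i$ (modulo $d$) while $v_i$ is read, and moves to $i+1$ at the last letter of $v_i$. It shows that $\|B_u\|^s\ge\e^{s\ell}\prod_i\mathbb P_i(v_i)$. Summing over all these words gives at least $(\e^s(cn)^d)^\ell$, which is at least $2^\ell$ for $n=\lceil C\e^{-s/d}\rceil$. The words have lengths between $d\ell n$ and $2d\ell n$. Letting $\ell\to\infty$, we conclude that
\[
P(\bB,s)\ge\frac{\log2}{2dn}\ge c'\e^{s/d}.
\]

Now let $s=m+\theta$ with $m\le d-2$. Take this example in dimension $d-m$, with parameter $\theta$, and form the direct sum of each matrix with $RI_m$. For large $R$ this only adds $m\log R$ to the pressure, and we obtain the exponent $\theta/(d-m)$.

For $0<s<d$, the map
\begin{equation}\label{eq:dual}
A\mapsto\tilde A=|\det A|^{1/(d-s)}(A^{-1})^T
\end{equation}
is a smooth automorphism of $GL_d(\R)$ with $\phi^{d-s}(\tilde A)=\phi^s(A)$. Since $d-s=(d-m-1)+(1-\theta)$, it turns the previous examples into examples with exponent $(1-\theta)/(m+1)$, for $m\ge1$.

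Finally, let $s\in\{1,\ldots,d-1\}$. Take $A_i=I+J$ and $B_i=A_i+\e E_{d,1}$ for all $i$. The eigenvalues of $B_i$ are $1+\e^{1/d}\zeta$, where $\zeta^d=1$. The $s$ largest real parts of the $d$-th roots of unity have positive sum, so $P(\bB,s)-P(\bA,s)\ge c\e^{1/d}$.
\end{proof}

These examples also prove the optimality in Theorem~\ref{thm:norm}: use the first for $s<1$ and the last for $s\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Let $I_1,\ldots,I_D$ be the subsets of $\{1,\ldots,d\}$ of size $s$, where $D=\binom ds$. Let $U_{pq}$ map the basis vectors indexed by $I_q$, in order, to those indexed by $I_p$, and annihilate the others. Then $U_{pq}^{\w s}$ is the matrix unit $E_{pq}$. Form a tuple from all the $U_{pp}$, all the $U_{p,p+1}$, and $U_{D,1}$ with one of its nonzero entries replaced by $\e\ge0$; complete it with zero matrices. The $s$-th exterior powers are non-negative, so $e^P$ is the spectral radius of their sum, which is $1+\e^{1/D}$.
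\end{proof}

Corollary~\ref{cor:exact} now follows from Theorems~\ref{thm:sharp} and \ref{thm:norm}. Indeed, $P(\cdot,s)=M(\cdot,s)$ for $s\le1$; the map \eqref{eq:dual} exchanges $s$ and $d-s$; and for integer $s$ we have $P(\bA,s)=M((A_i^{\w s})_i,1)$.

\subsection{Optimality of the logarithmic moduli}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Let $\bA=(\frac12I,0,\ldots,0)$ and $\bB=(\frac12I,\e I,\ldots,\e I)$. Then $s(\bA)=0$, while $s=s(\bB)$ satisfies $\e^s\le1-2^{-s}\le s$. So $s\log(1/\e)\ge\log(1/s)$, which for small $\e$ forces $s\ge\frac12\log\log(1/\e)/\log(1/\e)$.

For the invertible case, let $d=3$ and $k=2$. Put $x=2/3$, $y=1/3$, $\lambda=x\log y+y\log x$, $z_1=e^{\lambda-1/2}$ and $z_2=e^{\lambda+1/2}$. Since $e^\lambda=2^{1/3}/3$, we have $z_1+z_2<0.95$. For small $\theta>0$, define $\eta=\theta/12$, define $\e$ by $\e^\theta=\sqrt3/2$, and let
\[
B_1=\begin{pmatrix}x&\eta&0\\ \eta&y&\e\\0&\e&z_1\end{pmatrix},\qquad
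B_2=\begin{pmatrix}y&\eta&0\\ \eta&x&\e\\0&\e&z_2\end{pmatrix}.
\]
Let $A_i=A_i'\oplus(z_i)$ be the same matrices with $\e$ replaced by $0$. We take $s=1+\theta$ and let $\theta\to0$. Note that $\eta^{1-\theta}=\eta+o(\theta)$.

According to the position of $z_u$ among the singular values of $A_u$,
\[
\phi^s(A_u)\le\|A_u'\|^{1-\theta}|\det A_u'|^\theta+\|A_u'\|z_u^\theta+z_u\|A_u'\|^\theta.
\]
The sums of the last term over $|u|=n$ are at most $0.95^n$. In the other two terms, bound $\|A_u'\|$ by the sum of its entries, expand over paths of indices, and use the sub-additivity of $t^{1-\theta}$. Their sums then grow at most like the spectral radii of the $2\times2$ matrices with entries $\sum_i(A_i')_{jl}^{1-\theta}(\det A_i')^\theta$ and $\sum_i(A_i')_{jl}z_i^\theta$. Up to $o(\theta)$, these matrices are
\[
(1+\theta\lambda)I+\frac\theta6\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad(1+\theta\lambda)I+\frac\theta6\begin{pmatrix}-1&1\\1&1\end{pmatrix}.
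\]
Hence $P(\bA,s)\le\theta(\lambda+\sqrt2/6)+o(\theta)$.

The matrices $B_i$ and $B_i^{\w2}$ have non-negative entries. Put $I_1=\{1,2\}$ and $I_2=\{2,3\}$. For a path $\pi$ of indices in $\{1,2\}$, let $X_\pi$ be its weight in $B_u$, and let $X'_\pi$ be the weight in $B_u^{\w2}$ of the corresponding path in $\{I_1,I_2\}$. By H\"older's inequality,
\[
C\phi^s(B_u)\ge\Bigl(\sum_\pi X_\pi\Bigr)^{1-\theta}\Bigl(\sum_\pi X'_\pi\Bigr)^\theta\ge\sum_\pi X_\pi^{1-\theta}(X'_\pi)^\theta.
\]
So $e^{P(\bB,s)}$ is at least the spectral radius of the $2\times2$ matrix with entries $\sum_i(B_i)_{jl}^{1-\theta}(B_i^{\w2})_{I_jI_l}^\theta$. Its off-diagonal entries are $2\eta^{1-\theta}(\eta\e)^\theta=\sqrt3\,\eta$, and up to $o(\theta)$ it equals
\[
(1+\theta\lambda)I+\frac\theta6\begin{pmatrix}0&\sqrt3/2\\ \sqrt3/2&1\end{pmatrix}.
\]
The last matrix has largest eigenvalue $3/2$. Since $3/2>\sqrt2$, for small $\theta$ we get
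\[
P(\bB,s)-P(\bA,s)\ge c\theta=\frac{c'}{\log(1/\e)}.
\]
This proves that Theorem~\ref{thm:pressure}(3) is optimal.

As $\theta\to0$, both tuples converge to a diagonal pair in $\cG^C_{3,2}$ whose pressure at $1$ is zero. Multiply both by $e^{-P(\bA,s)/s}$, a factor which tends to $1$. The rescaled tuples stay in a compact subset of $\cG^C_{3,2}$, and now $P(\bA,s)=0$ and $P(\bB,s)\ge c\theta$. On such a set the pressure is uniformly Lipschitz in $s$, so $s(\bB)-s(\bA)\ge c''\theta$. For $d>3$, take the direct sum with a sufficiently small fixed multiple of $I_{d-3}$.
\end{proof}

\subsection{Further generalizations and remarks}

The generalized singular value functions of \cite[Section 5]{FS14}, and $\phi^s$ for $s>d$, are products of positive powers of norms of exterior powers. A factor with exponent $\gamma>1$ can be split into $\lceil\gamma\rceil$ equal factors with exponents in $(1/2,1]$. So Propositions~\ref{prop:CH} and \ref{prop:pert} apply, and Theorem~\ref{thm:general} holds for all of these potentials, with an exponent that depends on the potential.

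Two questions remain. First, we have not found the exact H\"older exponent of $P(\cdot,s)$ for non-integer $s$ between $1$ and $d-1$. It is determined here only up to a factor depending on $d$, and the constant $c_d$ that our proof gives is very small. Second, Section~\ref{sec:CH} permutes blocks of a word, and this requires the unperturbed cocycle to be locally constant. We do not know a modulus of continuity at the general H\"older cocycles treated in \cite{CPZ19}.

\begin{thebibliography}{99}

\bibitem{Ba26} P. G. Barrientos, \emph{Pointwise H\"older continuity of Lyapunov exponents of random matrix products}, arXiv:2610.12698.

\bibitem{Bo03} J. Bochi, \emph{Inequalities for numerical invariants of sets of matrices}, Linear Algebra Appl. 368 (2003), 71--81.

\bibitem{BM18} J. Bochi and I. D. Morris, \emph{Equilibrium states of generalised singular value potentials and applications to affine iterated function systems}, Geom. Funct. Anal. 28 (2018), 995--1028.

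\bibitem{CPZ19} Y. Cao, Y. Pesin and Y. Zhao, \emph{Dimension estimates for non-conformal repellers and continuity of sub-additive topological pressure}, Geom. Funct. Anal. 29 (2019), 1325--1368.

\bibitem{CS26} M. J. Colbrook and G. Stepaniants, \emph{Numerical linear algebra, explained: twenty problem resolutions}, arXiv:2611.40370.

\bibitem{EW} J. Epperlein and F. Wirth, \emph{The joint spectral radius is pointwise H\"older continuous}, arXiv:2311.18633.

\bibitem{Fa88} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339--350.

\bibitem{FS09} K. Falconer and A. Sloan, \emph{Continuity of subadditive pressure for self-affine sets}, Real Anal. Exchange 34 (2009), 413--428.

\bibitem{FS14} D.-J. Feng and P. Shmerkin, \emph{Non-conformal repellers and the continuity of pressure for matrix cocycles}, Geom. Funct. Anal. 24 (2014), 1101--1128.

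\bibitem{Hi56} G. Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. 52 (1956), 1--4.

\bibitem{JM} N. Jurga and I. D. Morris, \emph{Analyticity of the affinity dimension for planar iterated function systems with matrices which preserve a cone}, arXiv:1904.07699.

\bibitem{Ko14} V. Kozyakin, \emph{The Berger--Wang formula for the Markovian joint spectral radius}, arXiv:1401.2711.

\bibitem{Mo16} I. D. Morris, \emph{An inequality for the matrix pressure function and applications}, Adv. Math. 302 (2016), 280--308.

\bibitem{Pr76} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{Ra74} Yu. P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR-Izv. 8 (1974), 727--760.

\bibitem{TV20} E. H. Y. Tall and M. Viana, \emph{Moduli of continuity for the Lyapunov exponents of random $GL(2)$-cocycles}, Trans. Amer. Math. Soc. 373 (2020).

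\end{thebibliography}

\end{document}
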